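\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsth m}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\U}{\mathcal U}
\newcommand{\gr}{\mathrm{gr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Ising model on random planar graphs]{Ising model on random labelled planar graphs: Phase transition and critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the ferromagnetic Ising model on random labelled planar graphs, which carry no embedding. The model has exactly one critical point, given by explicit equations. At this point the correction $n^{-7/2}$ of Gim\'enez and Noy becomes $n^{-10/3}$. The critical exponents are $\alpha=-1$, $\beta=\frac12$, $\gamma=2$ and $\delta=5$. The proof identifies graphs with planar maps at renormalized weights, and follows the radius of convergence in a weak magnetic field through a rational parametrization.
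\end{abstract}
\maketitle

\section{Introduction}

The Ising model on random planar maps was solved with matrix integrals by Kazakov \cite{Ka}, and in a magnetic field by Boulatov and Kazakov \cite{BK}. Combinatorial solutions are due to Bousquet-M\'elou and Schaeffer \cite{BMS} and to Bernardi and Bousquet-M\'elou \cite{BBM}, and the local limit was built in \cite{AMS}. Recently Tokka \cite{To} proved the predicted critical exponents for tetravalent maps.

All these solutions rely on the embedding. A planar \emph{graph} can have exponentially many embeddings, so results on maps do not carry over to graphs. Even without spins, their asymptotic enumeration came four decades after that of maps: Gim\'enez and Noy \cite{GN}, building on Bender, Gao and Wormald \cite{BGW}, showed that there are $g\,n^{-7/2}\rho^{-n}n!\,(1+o(1))$ planar graphs on $n$ labelled vertices. With spins, the closest work is by Noy, Requil\'e and Ru\'e \cite{NRR}. They extract 3-connected Ising maps from the series of \cite{BBM}, but they count by edges only, whereas graphs also require a weight on vertices. To our knowledge, even the existence of a ferromagnetic phase transition on random planar graphs was open.

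Here we locate this transition and compute its exponents. We take from \cite{To} the idea of reading the free energy off the singularity of a parametrized series, and of following that singularity as the field is turned on. The new part is a comparison between graphs and maps, based on a quadratic form inequality, which needs neither elimination nor computer algebra.

\subsection*{Ising model on planar graphs}

Fix an edge weight $\mu\geq1$. The main case is $\mu=1$. For a simple graph $\mathfrak g$ with spins $\sigma_v\in\{+1,-1\}$, call an edge \emph{monochromatic} if its ends have equal spins and \emph{frustrated} otherwise. Let $m(\mathfrak g,\sigma)$ be the number of monochromatic edges. For $\nu>1$ and $h\in\mathbb R$, set
\[
Z_n(\nu,h)=\sum_{\mathfrak g}\sum_\sigma \mu^{|E(\mathfrak g)|}\,\nu^{m(\mathfrak g,\sigma)}\,e^{h\sum_v\sigma_v},
\]
where $\mathfrak g$ ranges over planar graphs on $\{1,\dots,n\}$.

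The critical point is expressed through the following functions of $p\in(0,1)$. The indices $m$ and $f$ stand for monochromatic and frustrated.
\begin{equation}\label{eq:line}
\begin{gathered}
x=\frac{(1-p)^3(1+3p+p^2)}{2p^3(5-p^2)},\qquad
\zeta_f=p\,\zeta_m=\frac{2p^4(5+4p+p^2)^2}{(1+p)(1+3p+p^2)^2(5-p^2)},\\
1+D_f=\frac{(5-p^2)(10+6p+p^2)}{2(1-p)(5+4p+p^2)^2},\qquad
\frac{1+D_m}{1+D_f}=\frac{10+36p+46p^2+29p^3+9p^4+p^5}{(1+3p+p^2)(10+6p+p^2)}.
\end{gathered}
\end{equation}
Define $S_m,S_f$, and then $y_m,y_f$ (one equation for each index), by
\begin{equation}\label{eq:y}
S_m\pm S_f=\frac{x(D_m\pm D_f)^2}{1+x(D_m\pm D_f)},\qquad
2\log(1+y)=2\log(1+D)-\frac D{1+D}-S+\zeta .
\end{equation}

\begin{theo}\label{th:main}
The equation $y_f(p)=\mu$ has a unique solution $p_\star\in(\frac34,1)$. Put $\nu_\star=y_m(p_\star)/\mu$. For every $\nu>1$ there are constants $g(\nu),\rho(\nu)>0$ such that
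\[
Z_n(\nu,0)\sim g(\nu)\,\rho(\nu)^{-n}\,n!\times
\begin{cases} n^{-10/3}&\text{if }\nu=\nu_\star,\\ n^{-7/2}&\text{otherwise.}\end{cases}
\]
The same holds for connected planar graphs, with another constant $g(\nu)$.
\end{theo}

For $\mu=1$, numerical evaluation gives $p_\star\approx0.7897$ and $\nu_\star\approx1.761$. As $\mu\to\infty$, \eqref{eq:line} gives $\nu_\star\to131/85$, the value found for simple triangulations in \cite{BJ}.

\subsection*{Critical exponents}

The free energy is $F(\nu,h)=\lim_n\frac1n\log(Z_n(\nu,h)/n!)$. The transition is of third order, that is, $\alpha=-1$.

\begin{theo}\label{th:alpha}
The limit $F$ exists. The function $F(\cdot,0)$ is analytic on $(1,\infty)\setminus\{\nu_\star\}$. It is $C^2$ at $\nu_\star$, where its third derivative has a nonzero finite jump.
\end{theo}

We show that the magnetization $M=\partial_hF$ exists for small $h\neq0$. By convexity in $h$, it is the limit of the mean spin. Put $M_0(\nu)=\lim_{h\downarrow0}M(\nu,h)$ and $\chi(\nu)=\partial_h^2F(\nu,0)$. The next three results give $\beta=\frac12$, $\delta=5$ and $\gamma=2$, with positive constants $c_\beta,c_\delta,c_\gamma$.

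\begin{theo}\label{th:beta}
We have $M_0(\nu)>0$ if and only if $\nu>\nu_\star$, and $M_0(\nu)\sim c_\beta(\nu-\nu_\star)^{1/2}$ as $\nu\downarrow\nu_\star$.
\end{theo}

\begin{theo}\label{th:delta}
As $h\downarrow0$, $M(\nu_\star,h)\sim c_\delta\,h^{1/5}$.
\end{theo}

\begin{theo}\label{th:gamma}
For $\nu<\nu_\star$ the function $F$ is analytic at $(\nu,0)$, and $\chi(\nu)\sim c_\gamma(\nu_\star-\nu)^{-2}$ as $\nu\uparrow\nu_\star$.
\end{theo}

We do not treat $\mu<1$ or strong fields.

\subsection*{Organization of the paper}

Section~\ref{s:prel} sets up the generating series and parametrizes the model on maps. Section~\ref{s:zero} passes to graphs at zero field and proves Theorems~\ref{th:main} and~\ref{th:alpha}. Section~\ref{s:field} adds the field and proves the other three theorems.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs and maps with spins: definitions and generating series}

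Vertex weights are indexed by a spin $i\in\{+,-\}$, and edge weights form a symmetric $2\times2$ matrix. There are thus five weights. They are \emph{symmetric} if they are invariant under the spin flip. We then write, for instance, $x=x_\pm$, $y_m=y_{\pm\pm}$ and $y_f=y_{+-}$.

Let $G(w,y)$, $C(w,y)$ and $B(x,y)$ be the exponential series of all, connected and 2-connected planar graphs with spins. The single edge is included in $B$. The decomposition into blocks gives
\begin{equation}\label{eq:blocks}
G=e^C,\qquad x_i:=w_i\,\partial_{w_i}C=w_i\exp\big(\partial_{x_i}B(x,y)\big),\qquad \partial_yC(w,y)=\partial_yB(x,y).
\end{equation}

Let $H_{ij}(x,D)$ count rooted 3-connected planar maps whose root edge goes from spin $i$ to spin $j$. The edge weights are $D$, and the root edge and its ends carry no weight. Let $S(x,D)$ be the matrix $D-D(I+\operatorname{diag}(x)D)^{-1}$. At symmetric weights it is given by \eqref{eq:y}.

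A \emph{network} is a graph with two unweighted poles that becomes 2-connected when the poles are joined. The series $D_{ij}=D^\gr_{ij}(x,y)$ of planar networks with poles of spins $i,j$ satisfy
\begin{equation}\label{eq:graph}
\log\frac{1+D_{ij}}{1+y_{ij}}=S_{ij}+\frac{H_{ij}}2,\qquad
dB\big|_{x}=\frac12\sum_{i,j}x_ix_j\frac{1+D_{ij}}{1+y_{ij}}\,dy_{ij}.
\end{equation}

Let $N_i(x,z)$ count rooted planar maps, the vertex map included, with an unweighted root vertex of spin $i$. Let $D_{ij}(x,\zeta)$ count map networks, that is, rooted nonseparable maps with at least two edges whose root edge has been removed. Then
\begin{equation}\label{eq:map}
\zeta_{ij}=z_{ij}N_iN_j,\qquad N_i=1+\zeta_{ii}+\sum_jx_j\zeta_{ij}(1+D_{ij}),\qquad
\frac{D_{ij}}{1+D_{ij}}=\zeta_{ij}+S_{ij}+H_{ij}.
\end{equation}
Equations \eqref{eq:blocks}--\eqref{eq:map} are the classical decompositions \cite{Tu2,Wa,BGW,GN}, with the spins recorded as in \cite{NRR}. The factor $\frac12$ in front of $H_{ij}$ accounts for the two embeddings of a 3-connected graph.

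We use Griffiths' inequality \cite{Gr}: if the weights are symmetric and monochromatic edges weigh at least as much as frustrated ones, then $\sum_\sigma\sigma_u\sigma_v\,\mathrm{weight}(\sigma)\geq0$ on every graph. In that case $D_m\geq D_f$ and $H_m\geq H_f$. We also use Pringsheim's theorem in several variables.

\begin{lemm}\label{l:pr}
Let $f$ be a power series with nonnegative coefficients, and let $\Omega$ be the interior of its set of convergence in the open positive orthant. If $f$ continues analytically along a path in that orthant starting in $\Omega$, then the path stays in $\Omega$.
\end{lemm}

\begin{proof}
Let $P$ be the first point of the path outside $\Omega$. In logarithmic coordinates $\Omega$ is convex, so the continuation equals $f$ on the part of $\Omega$ lying in a small ball around $P$. This part contains $sP$ for $s<1$ close to $1$. By Pringsheim's theorem \cite[Theorem IV.6]{FS}, $f(sP)$ converges for some $s>1$. Hence $P\in\Omega$, a contradiction.
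\end{proof}

\subsection{Maps with spins: rational parametrization}

Give bipartite planar maps a weight $t$ per face and a weight $t^\pm_d$ per vertex of colour $\pm$ and degree $d$. Put $f_\pm(X)=\sum_dt_d^\pm X^{d-1}$. Let $tW_\pm(X)=t/X+\cdots$ count those rooted at a corner of a vertex of colour $\pm$, where a root vertex of degree $k$ has weight $X^{-k-1}$. The following is the dual form of the enumeration of hypermaps.

\begin{theo}[{\cite[Theorem 8.3.1]{Ey}, \cite{AB}; see also \cite{BMS}}]\label{th:hyper}
Let $X_\pm(\xi)=\gamma_\pm\xi+O(1)$ be the Laurent series in $1/\xi$ determined, up to replacing $X_\pm(\xi)$ by $X_\pm(c^{\pm1}\xi)$, by
\[
X_\mp(1/\xi)-f_\pm(X_\pm(\xi))=\frac t{\gamma_\pm\xi}+O(\xi^{-2}).
\]
Then the left-hand side equals $tW_\pm(X_\pm(\xi))$.
\end{theo}

We take $f_\pm(X)=\kappa_\pm/(r_\pm-X)+aX$, at first with $0<a<1$. The term $aX$ creates extra vertices of degree two. Erase them, and read the colours of the other vertices as spins. Euler's formula then gives
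\begin{equation}\label{eq:ND}
x_\pm=\frac{\kappa_\pm}t,\quad z_{ij}=\frac{t\,a^{\mathbf 1_{i=j}}}{(1-a^2)r_ir_j},\quad
N_\pm=r_\pm W_\pm(r_\pm),\quad 1+D_{\pm\pm}=-\frac{W'_\pm(r_\pm)}{W_\pm(r_\pm)^2}.
\end{equation}
For the last identity, count the maps whose root edge has type $++$ and is not a loop. By \eqref{eq:map} their series is $x_+z_{++}N_+^2(1+D_{++})$. Contracting the root edge produces each map of root degree $k$ exactly $k+1$ times, so their series is also $-x_+z_{++}r_+^2W_+'(r_+)$. Finally, $D_{+-}$ is obtained from the second equation of \eqref{eq:map}.

Since $f_\pm$ has a single pole, the equations of Theorem~\ref{th:hyper} are solved by
\[
X_\pm(\xi)=\gamma_\pm\xi+\frac{a\gamma_\mp}\xi+c_\pm+\frac{d_\pm p}{\xi-p},\qquad c_\pm=ac_\mp+d_\pm .
\]
Indeed, with $q=p^2$, cancelling the pole at $\xi=1/p$ and expanding at infinity leaves the conditions
\[
r_\pm=X_\pm(1/p),\quad \kappa_\pm=\frac{d_\mp X_\pm'(1/p)}p,\quad
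t=(1-a^2)\gamma_+\gamma_--ap(\gamma_+d_++\gamma_-d_-)-\frac{q\,d_+d_-}{(1-q)^2}.
\]
Multiplying $X_+$ and $X_-$ by a common constant does not change $x$ and $z$. We may therefore set $\gamma_\pm=p(1\pm s)$ and $d_\pm=(1-a)(1-q)(\varepsilon\pm\eta)$. Then $t=(1-a)T$, $\kappa_\pm=(1-a)(k\pm\tilde k)$ and $r_\pm=r\pm\tilde r$, where
\begin{equation}\label{eq:par}
\begin{aligned}
T&=q\big[(1+a)(1-s^2)-2a(1-q)(\varepsilon+s\eta)+(a-1)(\varepsilon^2-\eta^2)\big],\\
k&=(1-q)\big[\varepsilon(1-aq)-s\eta(1+aq)\big]+(a-1)q(\varepsilon^2-\eta^2),\\
r&=1+aq+\varepsilon(1-aq),\\
\tilde k&=(1-q)\big[\varepsilon s(1+aq)-\eta(1-aq)\big],\\
\tilde r&=s(1-aq)-\tfrac{a-1}{a+1}\,\eta(1+aq).
\end{aligned}
\end{equation}
Thus $x,z,N,D$ are rational functions of five \emph{parameters}. Under the spin flip, $a,q,\varepsilon$ are \emph{even} and $s,\eta$ are \emph{odd}.

In the variables $(a,q,\varepsilon/q,s,\eta/q)$, the map to $(x_\pm,z_{+-},r_+/r_-,a)$ is locally invertible at every point with $q=s=0$ and $a>0$. Hence the equality between these rational functions and the series, valid for small $q$ when $a<1$, extends analytically to all $a>0$.

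At symmetric parameters ($s=\eta=0$) we have $x=k/T$, $z_f=T/((1+a)r^2)$ and $z_m=az_f$. Put $A_0=\frac{(1-a)\varepsilon}{1-q}$, $A_1=1-aq-qA_0$ and $A_2=a+\frac{A_0}{1-q}$. Expanding at $\xi=1/p$ gives $X'(1/p)=pA_1$ and
\begin{equation}\label{eq:W}
\begin{aligned}
\frac{T}{q}\,W(r)&=1+a-a\varepsilon-(1-q)\varepsilon\frac{A_2}{A_1},\\
-\frac{TA_1}{q}\,W'(r)&=1+a-\frac{a\varepsilon}{1-q}-q(1-q)\varepsilon\frac{A_2^2}{A_1^2}-\frac\varepsilon{A_1}\Big(a(1-q)+\frac{A_0}{1-q}\Big).
\end{aligned}
\end{equation}
At such parameters the Jacobian matrix splits into an even and an odd block. From \eqref{eq:par},
\begin{equation}\label{eq:jac}
\frac{\partial(T/r^2,k/r^2)}{\partial(q,\varepsilon)}=\frac{EL}{r^5},\qquad
\frac{\partial(\tilde k,\tilde r)}{\partial(s,\eta)}=\frac{1-q}{1+a}\,L,
\end{equation}
where
\[
E=(1-\varepsilon)^2-q(1+\varepsilon)^2,\qquad L=(1+a)(1-aq)^2-(a-1)\varepsilon(1+aq)^2 .
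\]
Let $\overline\U$ be the set of symmetric parameters with $a\geq1$, $0<aq<1$, $0<\varepsilon<1$, $E\geq0$ and $L\geq0$. Split its part $\{a>1\}$ into $\U=\{EL>0\}$ and $\partial\U=\{EL=0\}$.

\begin{lemm}\label{l:U}
The map $(x,z_m,z_f)$ is injective and proper from $\overline\U$ to $\{x>0,\ z_m\geq z_f>0\}$. Near $\U$, the series $N,D,H$ converge and agree with their rational expressions.

At a point of $\partial\U$, the even block has rank two, and its kernel is spanned by a vector $K$ whose derivatives satisfy $Kq>0$, $KE<0$ and $KL<0$. If $L=0$, the odd block has rank one, and its kernel is spanned by a vector $\tilde K=(s_0,\eta_0)$ with $s_0\eta_0>0$.
\end{lemm}

\begin{proof}
Suppose $a\geq1$, $0<aq<1$ and $0<\varepsilon<1$. Then $A_1,T,k,\partial_qT,\partial_\varepsilon k$ are positive, and
\[
\partial_qk=-\varepsilon\big[2(1-aq)+(a-1)(1-\varepsilon)\big]<0,\qquad
\partial_\varepsilon T=-2q\big[a(1-q)-(a-1)\varepsilon\big]<0 .
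\]
So $\partial_qx<0<\partial_\varepsilon x$. For fixed $a$ and $x$, the level set is an arc leaving $(0,0)$ along which $q$ and $\varepsilon$ increase. Both $E$ and $L$ have negative derivative along it, and one of them vanishes before $aq=1$. Hence, in the coordinates $(a,x,q)$,
\[
\overline\U=\{0<q\leq q_c(a,x)\}
\]
with $q_c$ continuous. By \eqref{eq:jac}, $z_f$ increases from $0$ along the arc, with nonzero derivative before $q_c$. This proves injectivity and properness.

Lemma~\ref{l:pr} gives the convergence of $N$. That of $D$ and $H$ follows, because they count substructures with nonnegative weights. The vector $K$ is the tangent to the arc, and $\tilde K$ is read from $\tilde k=0$.
\end{proof}

On $E=0$ we have $\varepsilon=\frac{1-p}{1+p}$ and
\begin{equation}\label{eq:LE}
L=\frac{2(1-ap)\,\big(1+2ap-ap^3(2+ap)\big)}{1+p},
\end{equation}
whose last factor is positive. So the surfaces $E=0$ and $L=0$ cross transversally along the \emph{critical line} $a=1/p$. Substituting into \eqref{eq:W} gives \eqref{eq:line} on this line. As a check, $x=1$ yields the critical value $a=(3+\sqrt5)/2$ of \cite{BBM}.

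Call an analytic function of the parameters \emph{tame} if its differential is a combination of the $dx_i$ and $dz_{ij}$ with analytic coefficients. Analytic functions of tame functions are tame. Five tame functions form a \emph{frame} at a point if the matrix of their coefficients is invertible there. A tame function has analytic partial derivatives with respect to any frame, even on $\partial\U$, where frames are not coordinate systems.

\begin{lemm}\label{l:tame}
Near $\U\cup\partial\U$, the functions $N_i$ and $D_{ij}$ are tame. Moreover
\begin{equation}\label{eq:two}
N_++(z\cdot\partial_z-x\cdot\partial_x)N_+=\frac{r_+d_-}{\kappa_+},\qquad
\partial_{x_-}N_+=\frac q{1-q}\,\frac{r_+d_-}{\kappa_+}.
\end{equation}
\end{lemm}

\begin{proof}
We use the standard variation of a spectral curve (see \cite{Ey}). Put $X=X_+(\xi)$ and $Y=X_-(1/\xi)$. Let $\delta$ be a variation of $\gamma_\pm,d_\pm,p,a$ at fixed $\xi$. The rational form $\omega=\delta Y\,dX-\delta X\,dY$ has poles only at $0,p,1/p,\infty$.

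Where $X$ is a local coordinate, $\omega/dX$ is the variation of $Y$ at fixed $X$. So near $1/p$ and $\infty$,
\[
\omega=\big(\delta f_++\delta(tW_+)\big)(X)\,dX .
\]
Here $W_+$ is holomorphic at $r_+$, and $tW_+=t/X+O(X^{-2})$ at infinity. Likewise $\omega=-(\delta f_-+\delta(tW_-))(Y)\,dY$ near $p$ and $0$.

A rational form is determined by its polar parts. Hence $\omega$ is a linear combination of $\delta t,\delta\kappa_\pm,\delta r_\pm,\delta a$. Its coefficients are analytic as long as $0<q<1$, $\gamma_\pm\neq0$ and $X'_\pm(1/p)\neq0$, and these conditions hold near $\overline\U$. The same is then true of $\delta(tW_\pm)$ near $r_\pm$, and so of the variations of $N$ and $D$ by \eqref{eq:ND}. Since $N$ and $D$ are invariant under scaling, only $dx$ and $dz$ occur.

If only $t$ varies, then $\omega=\delta t\,d\xi/\xi$. If only $\kappa_-$ varies, then $\omega=\delta\kappa_-\big(\frac1{\xi-p}-\frac1\xi\big)d\xi$. Evaluating $r_+\omega/dX$ at $\xi=1/p$ gives \eqref{eq:two}.
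\end{proof}

Let $S'$ and $H'$ be the derivatives of $S$ and $H$ with respect to $D$, acting on symmetric matrices. Let $\Lambda$ be entrywise division by $1+D_{ij}$. We use the scalar product $\langle V,V'\rangle=\sum_{i,j}V_{ij}V'_{ij}$.

\begin{lemm}\label{l:J}
On $\U\cup\partial\U$, the functions $(x,D)$ form a frame. The operators $S'$ and $H'$ are self-adjoint, and in the sense of quadratic forms
\[
0\leq S'\leq4xD_m,\qquad J:=\Lambda^2-S'-H'\geq0 .
\]
\end{lemm}

\begin{proof}
We have $S'[V]=V-(I+xD)^{-1}V(I+xD)^{-1}$, and $D$ has eigenvalues $D_m\pm D_f\in[0,2D_m]$. This gives the bounds on $S'$. The operator $H'$ is self-adjoint because $x^2H$ is the gradient of a series of unrooted maps.

On $\U$, both $N$ and $D$ are series in $(x,\zeta)$ with nonnegative coefficients. The matrices $\partial\zeta/\partial z$ and $\partial D/\partial\zeta$ dominate the identity entrywise. By the chain rule $\partial N/\partial\zeta\leq\partial N/\partial z$, which stays bounded up to $\partial\U$ by Lemma~\ref{l:tame}. Since $z_{ij}=\zeta_{ij}/(N_iN_j)$, the inverse matrix $\partial z/\partial\zeta$ stays bounded too. So $(x,\zeta)$ is a frame.

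The series $D-H(x,D)$ has nonnegative coefficients in $(x,\zeta)$, so $H'\leq\partial D/\partial\zeta$ entrywise. Therefore $J$ stays bounded. By \eqref{eq:map} it is the inverse of $\partial D/\partial\zeta$, so $(x,D)$ is a frame. Finally, $J$ is self-adjoint and invertible on $\U$, and tends to the identity as $z\to0$. Hence it is positive.
\end{proof}

\section{Ising model without external magnetic field: $h=0$}\label{s:zero}

We now \emph{define} $y_{ij}$ as a function of the parameters by the first equation of \eqref{eq:graph}. It is tame, and it is given by \eqref{eq:y} at symmetric parameters. At fixed $x$,
\[
\frac{dy}{1+y}=J^\gr\,dD,\qquad J^\gr:=\Lambda-S'-\tfrac12H' .
\]
Put $U(x)=\partial_{x_+}B$, evaluated at $x_\pm=x$, $y_m=\mu\nu$ and $y_f=\mu$. The first lemma shows that the graph model stays inside the map model until the latter reaches $\partial\U$.

\begin{lemm}\label{l:curve}
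Fix $\nu>1$. There are $R>0$ and an analytic curve $P(x)\in\U$, $0<x<R$, with vertex weight $x$ and $(y_m,y_f)=(\mu\nu,\mu)$, on which $D$ equals the convergent series $D^\gr(x,y)$. As $x\uparrow R$, it tends to a point $P_\nu\in\partial\U$. Along the curve and at $P_\nu$:
\begin{enumerate}
\item[(a)] $1\leq D_f\leq D_m$ and $xD_m^3\leq\frac{27}{256}$;
\item[(b)] $S_f\leq S_m\leq\frac{27}{128D_m}$, $\;H_m\leq\frac2{5D_m}$, $\;H_f\leq\frac1{20}$ and $\zeta_f\geq\frac15$;
\item[(c)] $J^\gr\geq\frac{21}{64(1+D_m)}$, so that $(x,y)$ is a frame;
\item[(d)] $xU'(x)\leq\frac67$.
\end{enumerate}
\end{lemm}

\begin{proof}
At $\varepsilon=0$ we have $x=0$, $\zeta_f=q$, $\zeta_m=aq$ and $y=D=\zeta/(1-\zeta)$. So $(x,y_m,y_f)$ are local coordinates at the point where $\varepsilon=0$, $q=\frac\mu{1+\mu}$ and $aq=\frac{\mu\nu}{1+\mu\nu}$. This gives the curve for small $x>0$. On it $D=D^\gr$, because \eqref{eq:graph} has only one solution analytic at $x=0$. Let $(0,R)$ be the maximal interval on which the curve exists.

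(a) We have $D\geq y\geq1$. The series $H$ converges and counts, among others, the monochromatic simple triangulations. With $n$ vertices these have $3n-6$ edges, and their number has exponential growth rate $256/27$ \cite{Tu1}. Hence $xD_m^3\leq27/256$.

(b) By \eqref{eq:y}, $S_f\leq S_m\leq2xD_m^2$. A 3-connected map has at least five edges besides the root, so $H'[D]\geq5H$ entrywise. Testing $J\geq0$ on $D$ gives
\[
5(D_mH_m+D_fH_f)\leq\frac{D_m^2}{(1+D_m)^2}+\frac{D_f^2}{(1+D_f)^2}\leq\min\Big(2,\frac{D_m+D_f}4\Big).
\]
With $H_f\leq H_m$, this gives both bounds on $H$. Then $\zeta_f\geq\frac12-\frac{27}{128}-\frac1{20}>\frac15$.

(c) This is the comparison between graphs and maps. We eliminate $H'$ by writing
\[
J^\gr=\tfrac12J+\big(\Lambda-\tfrac12\Lambda^2\big)-\tfrac12S'\;\geq\;\frac3{4(1+D_m)}-2xD_m .
\]
By (a), $2xD_m(1+D_m)\leq4xD_m^3\leq\frac{27}{64}$.

(d) The quantity $2x^2U'(x)$ is the total weight of the blocks, where a block with $n$ vertices is counted $n(n-1)$ times. The single edge contributes $2x^2(y_m+y_f)\leq4x^2D_m$. Any other block has $\ell\geq n$ edges. Put $V=y/(1+y)$, so that $\langle V,V\rangle\leq4$. Differentiating \eqref{eq:graph} twice in the direction $y$ bounds the total weight counted $\ell(\ell-1)$ times by
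\[
\frac{x^2}2\big\langle V,(J^\gr)^{-1}V\big\rangle\leq\frac{128}{21}x^2(1+D_m).
\]
Therefore $xU'(x)\leq2xD_m+\frac{64}{21}x(1+D_m)\leq\frac{85}{21}\cdot\frac{27}{128}<\frac67$.

By (a), $R$ is finite. As $x\uparrow R$, both $D$ and $H$ increase to finite limits. So $\zeta$, $N$ and $z$ converge, and by (b) the limit of $z_f$ is positive. By Lemma~\ref{l:U}, $P(x)$ converges to some $P_\nu\in\overline\U$.

Griffiths' inequality gives $D_m-D_f\geq\mu(\nu-1)$. On the other hand $D_m$ and $D_f$ are continuous on $\overline\U$ by \eqref{eq:W}, and they agree at $a=1$. Hence $a>1$ at $P_\nu$. If $P_\nu$ were in $\U$, then (c) and Lemma~\ref{l:pr} would extend the curve. So $P_\nu\in\partial\U$.
\end{proof}

Next we pass from blocks to connected graphs. By (d), $w=xe^{-U(x)}$ has positive derivative along the curve. So $C$ converges for $w<\rho:=Re^{-U(R)}$.

\begin{lemm}\label{l:frame}
The functions $w_i=x_i\exp(-\partial_{x_i}B)$ extend to tame functions near $P_\nu$, and $(w,y)$ is a frame there. All second derivatives of $C$ are analytic functions of the five parameters near $P_\nu$.
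\end{lemm}

\begin{proof}
Since $\partial_\varepsilon x\neq0$ and $\partial_\eta\tilde k\neq0$, we can use $(x_+,x_-,a,q,s)$ as coordinates near $P_\nu$. The trace of $\U$ on a suitable small neighbourhood is connected, and $(x,y)$ are local coordinates at each of its points. By Lemma~\ref{l:pr}, the series $D^\gr$ and $B$ converge near each of these points, and $D^\gr=D$ there.

By \eqref{eq:graph}, the derivatives $\partial_yB$ are tame. So $\beta_i=\sum\partial_{x_i}\partial_yB\;dy$ is an analytic form near $P_\nu$. Near $\U$, the function $U_i=\partial_{x_i}B$ satisfies
\[
dU_i-\beta_i\in\operatorname{span}(dx_+,dx_-).
\]
In particular $\partial_qU_i=\beta_i(\partial_q)$. Integrating in $q$ from a value slightly below $q(P_\nu)$ extends $U_i$ analytically to a neighbourhood of $P_\nu$. The displayed relation persists by analyticity. Its coefficients are analytic because $dx_+$ and $dx_-$ are independent. Thus $U_i$ and $w_i$ are tame.

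At $P_\nu$, the matrix $(x_j\partial_{x_j}U_i)$ is nonnegative with row sums at most $\frac67$. So $(w,y)$ is a frame. By \eqref{eq:blocks} the first derivatives of $C$ are tame, which proves the last claim.
\end{proof}

Write $w_\pm=e^{\lambda\pm h}$ and $y_{\pm\pm}=y_me^{\pm h'}$. We denote by subscripts the derivatives of $C$ in the even variables $\lambda,\log y_m,\log y_f$ and the odd variables $h,h'$. Put $\Psi=C_{\lambda\lambda}$.

\begin{lemm}\label{l:nd}
At $P_\nu$, the forms $dy_m$ and $dy_f$ are independent, and $K\Psi\neq0$. If $L(P_\nu)=0$, then also $dh'\neq0$.
\end{lemm}

\begin{proof}
We first show that neither $K$ nor $\tilde K$ annihilates all second derivatives of $C$. Both vectors annihilate every tame function. By \eqref{eq:blocks}--\eqref{eq:map}, the functions $x,z,N$ are explicit analytic expressions in $w$, $y$ and the first derivatives of $C$. A vector that also annihilated the second derivatives of $C$ would annihilate $\partial(x,z,N)/\partial(w,y)$. It would then annihilate $\partial N/\partial(x,z)$, and hence both quantities in \eqref{eq:two}. This is impossible for $K$, because their ratio is $q/(1-q)$. It is impossible for $\tilde K$, because $\tilde Kd_-\neq0$ while $\tilde Kr_+=\tilde K\kappa_+=0$.

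Let $\Delta$ be the determinant of the even block of the Jacobian matrix of $(\lambda,\log y_m,\log y_f)$. This block has rank two at $P_\nu$. Its adjugate there is $K\otimes n$, where $n\neq0$ is a covector vanishing on its image. For an even index $l$ and any indices $i,j$, it follows that along the curve
\[
\Delta\,C_{ijl}\longrightarrow(KC_{ij})\,n_l .
\]
These limits are not all zero. A planar graph has at most three times as many edges as vertices, so $|C_{ijl}|\leq27\,C_{\lambda\lambda\lambda}$. Hence $(K\Psi)\,n_\lambda\neq0$. The condition $n_\lambda\neq0$ says that $dy_m$ and $dy_f$ are independent.

Now suppose $L(P_\nu)=0$. In the same way, for $i$ even and $j,l$ odd,
\[
L\,C_{ijl}\longrightarrow(\tilde KC_{ij})\,\tilde n_l,
\]
where $\tilde n\neq0$ vanishes on the image of the odd block. By parity, $\tilde KC_{ij}=0$ unless exactly one index is odd. So these limits are not all zero.

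The variables $h$ and $h'$ mark $\sum_v\sigma_v$ and $\sum_{uv\in E(\mathfrak g)}(\sigma_u+\sigma_v)/2$. Hence $|C_{ijl}|\leq3(C_{\lambda hh}+C_{\lambda h'h'})$. Adding a new vertex adjacent to both ends of an edge $uv$ preserves planarity. Summing its spin against the weights of its two edges gives $\mu^2(\nu^2-1)(\sigma_u+\sigma_v)/2$. Do this for both edges marked in $C_{h'h'}$. The operation is injective, and all other terms of $C_{hh}$ are nonnegative by Griffiths' inequality. So
\[
\mu^4(\nu^2-1)^2\,[w^n]C_{h'h'}\leq[w^{n+2}]C_{hh}.
\]
Thus $C_{ijl}=O(C_{\lambda hh})$, which forces $\tilde n_h\neq0$. The image of the odd block is therefore not the $h$-axis, that is, $dh'\neq0$.
\end{proof}

Let $\Sigma$ be the set of symmetric parameters with $y_f=\mu$, and extend $\nu$ to $\Sigma$ as $y_m/\mu$. By Lemma~\ref{l:nd}, $\Sigma$ is a surface near $P_\nu$. It has coordinates $(\nu,u)$, for any function $u$ with $Ku<0$. By \eqref{eq:jac} and Lemma~\ref{l:frame},
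\begin{equation}\label{eq:dl}
\partial_u\lambda=-\varphi\,EL,\qquad \partial_uE>0,\qquad\partial_uL>0,\qquad\partial_u\Psi\neq0,
\end{equation}
with $\varphi$ analytic. It is positive because $w$ increases along the curve.

At $P_\nu$ we have $\partial_u\lambda=0\neq\partial_u\Psi$, so $\Psi$ is not an analytic function of $w$ there. Hence $\rho=\rho(\nu)$ is the radius of convergence of $C$. For $\nu'$ close to $\nu$, the curve of Lemma~\ref{l:curve} enters this chart and stops at the first zero of $EL$. So $P_\nu$ depends continuously on $\nu$.

\begin{lemm}\label{l:crit}
The numbers $p_\star$ and $\nu_\star$ of Theorem~\ref{th:main} are well defined. At $P_\nu$ we have $L>0$ if $\nu<\nu_\star$, $\;E>0$ if $\nu>\nu_\star$, and $E=L=0$ if $\nu=\nu_\star$. The critical line crosses $\Sigma$ transversally at $P_{\nu_\star}$.
\end{lemm}

\begin{proof}
\emph{For $\nu$ near $1$, $L>0$.} By Lemma~\ref{l:curve}(a), the function $2\log(1+D)-\frac D{1+D}$ has derivative at least $\frac3{2(1+D_m)}$ on $[D_f,D_m]$. Also $S_m-S_f\leq xD_m(D_m-D_f)$. So \eqref{eq:y} gives
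\[
\zeta_m-\zeta_f\leq2\log\frac{1+\mu\nu}{1+\mu},
\]
and $a=\zeta_m/\zeta_f\to1$ as $\nu\downarrow1$. If $L=0$ along such a sequence, then $q\to1$. Since $E\geq0$, this forces $\varepsilon\to0$, and so $R\to0$. This is absurd: $R\geq\rho(\nu)$, which is bounded below because there are at most $c^nn!$ planar graphs.

\emph{For large $\nu$, $E>0$.} As $\nu\to\infty$, Lemma~\ref{l:curve}(a,b) gives $R\to0$ and $\zeta_m\to1$. Moreover $1+D_f\leq(1+\mu)e^{1/4}$, so $\zeta_f$ stays away from $1$. Hence $a\geq a_0>1$ for large $\nu$. If $E=0$, then $p\leq1/a\leq1/a_0$ by \eqref{eq:LE}, and
\[
R=\frac kT\geq\frac{\varepsilon(1-q)(1-aq)}{q(1+a)}\geq\frac{(1-p)^3}2 .
\]
This contradicts $R\to0$.

The sets of $\nu$ where $L(P_\nu)>0$ and where $E(P_\nu)>0$ are open, disjoint and nonempty. So some $P_\nu$ lies on the critical line. It remains to show that $y_f=\mu$ at only one point of this line, and that $dy_f/dp\neq0$ there.

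\emph{Monotonicity along the critical line.} The line lies in $\partial\U$, so on it $y_f\leq D_f\leq D_m$ and $xD_m^3\leq\frac{27}{256}$. Thus $y_f=\mu$ requires $D_f\geq1$ and $x\leq\frac{27}{256}$. The latter forces $p>\frac12$. For $p\geq\frac12$,
\[
\ell:=\frac{d\log(1+D_f)}{dp}=\frac1{1-p}-\frac{2p}{5-p^2}+\frac{6+2p}{10+6p+p^2}-\frac{8+4p}{5+4p+p^2}\geq\frac1{1-p}-\frac32 .
\]
Since $D_f(\frac34)<1$, the set $\{p>\frac12:D_f\geq1\}$ is an interval contained in $(\frac34,1)$.

On this interval $\ell\geq\frac52$. Logarithmic differentiation of \eqref{eq:line} shows that $x$ decreases and $\zeta_f$ increases. The quintic $Q$ in \eqref{eq:line} satisfies $pQ'/Q\leq\frac{256}{131}<2$, so $\frac d{dp}\log(1+D_m)\leq\ell+\frac83$. From \eqref{eq:y},
\[
\partial_xS_f\geq0,\qquad 0\leq\partial_{D_m}S_f\leq2xD_f,\qquad0\leq\partial_{D_f}S_f\leq2xD_m .
\]
Therefore $\frac{dS_f}{dp}\leq2xD_m(1+D_m)(2\ell+\frac83)\leq\frac{27}{32}\ell+\frac98$, and
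\[
2\frac{d\log(1+y_f)}{dp}\geq\frac32\ell-\frac{dS_f}{dp}\geq\frac{21}{32}\ell-\frac98>0 .\qedhere
\]
\end{proof}

Near $P_{\nu_\star}$, choose $u$ to be $L$ times a positive analytic function. By \eqref{eq:dl} and transversality,
\begin{equation}\label{eq:theta}
E=(\text{positive analytic function})\cdot(u-\theta(\nu)),\qquad\theta(\nu_\star)=0,\quad\theta'(\nu_\star)<0 .
\end{equation}
The sign of $\theta'$ comes from Lemma~\ref{l:crit}, since $u(P_\nu)=\max(0,\theta(\nu))$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:dl} and Lemma~\ref{l:crit}, $\log\rho-\lambda$ vanishes at $P_\nu$ to order exactly $j$ in $u$, where $j=3$ if $\nu=\nu_\star$ and $j=2$ otherwise. So $u$ is an analytic function of $(1-w/\rho)^{1/j}$. In a slit neighbourhood of $\rho$,
\[
\Psi=\Psi(\rho)-c\,(1-w/\rho)^{1/j}+O\big(|1-w/\rho|^{2/j}\big),\qquad c>0 .
\]

Let $|w|=\rho$ and $w\neq\rho$. The series $x(w)$ is aperiodic with nonnegative coefficients, so $|x(w)|<R$. The function $U$ is analytic on $|x|<R$, with $|xU'(x)|\leq\frac67$ there. The implicit function theorem, applied to $x=we^{U(x)}$, shows that $x$ and $C$ are analytic at $w$.

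The transfer theorem \cite[Theorem VI.3]{FS} now gives $n^2[w^n]C\sim c'n^{-1-1/j}\rho^{-n}$ with $c'>0$. This is the claim for connected graphs. Finally $G_{\lambda\lambda}=G\,(\Psi+C_\lambda^2)$, and both $G$ and $C_\lambda$ equal a constant plus $O(|1-w/\rho|)$. Hence $[w^n]G\sim e^{C(\rho)}[w^n]C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alpha}]
Let $h$ be arbitrary and put $a_n=n[w^n]C$. As in \cite{MSW}, join two connected graphs by an edge. A graph has fewer bridges than vertices, so $a_{n+n'}\geq a_na_{n'}/2$. By Fekete's lemma $a_n^{1/n}$ converges. The series $G=e^C$ dominates $C$ and has the same radius of convergence $\rho(\nu,h)$. Hence $F$ exists and equals $-\log\rho(\nu,h)$.

For $\nu\neq\nu_\star$, the number $u(P_\nu)$ is a simple zero of $E$ or of $L$. So it is analytic in $\nu$, and so is $F(\nu,0)=-\lambda(P_\nu)$. Near $\nu_\star$, the function $-F(\nu,0)$ equals $\lambda(\nu,\theta(\nu))$ on the left and $\lambda(\nu,0)$ on the right. By \eqref{eq:dl} and \eqref{eq:theta}, the difference of these two analytic functions is asymptotic to a nonzero multiple of $\int_0^\theta u(\theta-u)\,du=\theta^3/6$.
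\end{proof}

\section{Ising model with external magnetic field: $h\neq0$}\label{s:field}

\subsection{The radius of convergence in a weak field}

Fix $\nu_0>1$, and let $\mathcal P=\{y_f=\mu,\ h'=0\}$ near $P_{\nu_0}$. It is a smooth three-dimensional manifold, invariant under the spin flip. This follows from Lemma~\ref{l:nd} if $L(P_{\nu_0})=0$, and from the invertibility of the odd block otherwise.

For $(\nu,h)$ close to $(\nu_0,0)$, we follow the curve of $\mathcal P$ with these values of $\nu$ and $h$. We start from a fixed $u_0$ slightly above $u(P_{\nu_0})$, where $C$ converges, and let $u$ decrease. As long as $d\lambda/du<0$, the series $\Psi$ continues analytically in $w$, and so it converges. If $d\Psi/du\neq0$ at the first zero $u_*$ of $d\lambda/du$, then $\Psi$ is singular there, and
\begin{equation}\label{eq:F}
F(\nu,h)=-\lambda(u_*).
\end{equation}

If $\nu_0<\nu_\star$, then $(\nu,h,u)$ are coordinates on $\mathcal P$, and the zero $u_*$ is simple by \eqref{eq:dl}. So $F$ is analytic at $(\nu_0,0)$. It is even in $h$, hence $M_0(\nu_0)=0$.

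For $\nu_0\geq\nu_\star$ we obtain a local normal form of the same shape as the equation of Boulatov and Kazakov \cite{BK} for tetravalent maps.

\begin{lemm}\label{l:nf}
Let $\nu_0\geq\nu_\star$. There are coordinates $(\nu,u,v)$ on $\mathcal P$, with $u$ even and $v$ odd, in which $P_{\nu_0}=(\nu_0,0,0)$ and
\[
h=uv,\qquad\lambda=\lambda_0(\nu,u)-v^2\lambda_1(\nu,u,v^2),\qquad\partial_u\lambda_0=-u\,e(\nu,u).
\]
Here $\lambda_1>0$. On $\{v=0\}$, the functions $u/L$ and $e/E$ are analytic and positive.
\end{lemm}

\begin{proof}
Let $v$ be an odd coordinate. Since $h$ is odd, $u=h/v$ is analytic and even. On $\{v=0\}$ it is the determinant of the odd block in the coordinates $(v,h')$. So it is $L$ times a nonvanishing function, which we make positive by choosing the sign of $v$. As $KL\neq0$, we can use $u$ as a coordinate. The formula for $\partial_u\lambda_0$ is \eqref{eq:dl}.

Suppose that $\lambda_1(P_{\nu_0})=0$. Along the line $\{\nu=\nu_0,\ u=0\}$, all of $(w,y)$ are then constant up to $O(v^4)$. Since $(w,y)$ is a frame, so are $(x,z)$. On this line, after rescaling $v$, we have $(s,\eta)=v(s_0,\eta_0)+O(v^3)$ and $\tilde r=O(v^3)$, and the even parameters move by $O(v^2)$. So $a$, $T/r^2$ and $k/r^2$ are constant up to $O(v^4)$.

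By \eqref{eq:par} and $s_0\eta_0>0$, the odd parameters contribute a strictly negative multiple of $v^2$ to both $T/r^2$ and $k/r^2$. The even parameters would have to cancel this at fixed $a$. But at fixed $a$ the even block has rank one, and its image is spanned by $\partial_\varepsilon(T/r^2,k/r^2)$. The first entry of this vector is negative. The second is positive, because $k\leq\varepsilon\,\partial_\varepsilon k$ and $r>2\varepsilon(1-aq)$. So the cancellation is impossible, and $\lambda_1(P_{\nu_0})\neq0$.

At fixed $(\nu,h)$ we have $v=h/u$, and
\begin{equation}\label{eq:dlh}
\frac{d\lambda}{du}=-u\,e+\frac{v^2}u\,\lambda_2(\nu,u,v^2),
\end{equation}
where $\lambda_2$ is analytic and $\lambda_2(P_{\nu_0})=2\lambda_1(P_{\nu_0})$. Suppose that $\lambda_1<0$, and take $\nu=\nu_0$. Then $d\lambda/du<0$ until $v$ reaches a small fixed value $v_0$. For small $h>0$, the series $C$ would thus converge at some $\lambda>\lambda_0(\nu_0,0)=\log\rho(\nu_0,0)$. This contradicts $Z_n(\nu_0,h)\geq Z_n(\nu_0,0)$, which follows from spin-flip symmetry and $\cosh\geq1$.
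\end{proof}

\begin{lemm}\label{l:state}
Let $\nu_0\geq\nu_\star$. There are analytic functions $\bar e(\nu,u)$ and $\lambda_3(\nu,u)$ near $(\nu_0,0)$, with $\bar e/e>0$ and $\lambda_3>0$, such that for $\nu$ near $\nu_0$ and small $h>0$,
\begin{equation}\label{eq:state}
h=u_*^2\sqrt{\bar e(\nu,u_*)},\qquad M(\nu,h)=\lambda_3(\nu,u_*)\sqrt{\bar e(\nu,u_*)} .
\end{equation}
The first equation determines $u_*$ in the region $\{u>0,\ \bar e>0\}$.
\end{lemm}

\begin{proof}
By the implicit function theorem, the equation $v^2\lambda_2=u^2e$ is equivalent to $v^2=u^2\bar e(\nu,u)$, where $\bar e/e$ is analytic and positive. So \eqref{eq:dlh} is negative exactly when $h^2<u^4\bar e$.

In the region $\{u>0,\ \bar e>0\}$, the function $u^4\bar e$ increases from $0$ with positive derivative. For $\nu_0>\nu_\star$ this holds because $\bar e(\nu_0,0)>0$, and for $\nu_0=\nu_\star$ it follows from \eqref{eq:theta}. Hence $u_*$ exists and is analytic in $(\nu,h)$ for $h>0$.

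On $[u_*,u_0]$ we have $v^2=O(u^2)$, so the curve stays in the chart. Since $\Psi$ is even in $v$,
\[
\frac{d\Psi}{du}=\partial_u\Psi+O(v^2/u)\neq0 .
\]
So \eqref{eq:F} holds. Differentiating it in $h$ and using $d\lambda/du=0$ gives $M=u^{-1}\partial_v(v^2\lambda_1)$. This is $v/u=\sqrt{\bar e}$ times a positive analytic function.
\end{proof}

\subsection{Critical exponents}

\begin{proof}[Proof of Theorems~\ref{th:beta}, \ref{th:delta} and~\ref{th:gamma}]
We have seen that for $\nu<\nu_\star$ the free energy is analytic at $(\nu,0)$ and $M_0(\nu)=0$. If $\nu\geq\nu_\star$, then $u_*\to0$ as $h\downarrow0$, and \eqref{eq:state} gives
\[
M_0(\nu)=\lambda_3(\nu,0)\sqrt{\bar e(\nu,0)} .
\]
By Lemma~\ref{l:crit}, this is positive for $\nu>\nu_\star$ and zero at $\nu_\star$.

Now take $\nu_0=\nu_\star$. By \eqref{eq:theta}, $\bar e=(b+o(1))(u-\theta(\nu))$ for some $b>0$. Put $\theta_1=-\theta'(\nu_\star)>0$ and $\lambda_\star=\lambda_3(\nu_\star,0)$. As $\nu\downarrow\nu_\star$,
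\[
M_0(\nu)\sim\lambda_\star\sqrt{b\,\theta_1}\;(\nu-\nu_\star)^{1/2}.
\]
At $\nu=\nu_\star$, equation \eqref{eq:state} reads $h\sim b^{1/2}u_*^{5/2}$ and $M\sim\lambda_\star b^{1/2}u_*^{1/2}$. Hence
\[
M(\nu_\star,h)\sim\lambda_\star b^{2/5}\,h^{1/5}.
\]
For $\nu<\nu_\star$ close to $\nu_\star$, we have $u_*\to\theta(\nu)>0$ as $h\downarrow0$. Therefore
\[
\chi(\nu)=\lim_{h\downarrow0}\frac Mh=\frac{\lambda_3(\nu,\theta(\nu))}{\theta(\nu)^2}\sim\frac{\lambda_\star}{\theta_1^2}\,(\nu_\star-\nu)^{-2}.\qedhere
\]
\end{proof}

\end{document}
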